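\documentclass[]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}[section]
\newcommand{\eop}{\hfill $\Box$\medskip}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\begin{center}
{\Large\bf Exact Conditions for Contraction and Group Agreement
under Time-Delayed Communications\par}
\vspace{1em}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which diffusive couplings preserve contraction when
communications are delayed. On a strongly connected network with
constant delays, contraction is preserved for all contracting
subsystems if and only if the gains are symmetric positive
semi-definite and satisfy a matrix balance equation. Convergence is
then exponential. For time-varying delays we find the exact worst-case
rate, and show that only scalar gains preserve contraction
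unconditionally. We then turn to group cooperation. A balanced protocol
with positive definite gains reaches agreement for all bounded delays
if and only if the gains commute. If they do not, an arbitrarily small
and slow oscillation of a single delay can destabilize it.
\end{abstract}

\section{Introduction}
Controllers that share a communication network receive each other's
states late. The delays are usually unknown, differ from link to link,
and drift with the traffic. It is therefore useful to know which
couplings are safe whatever the delays may be.

In teleoperation, passivity and wave variables give one answer for
constant delays~\cite{anderson,niemeyer}. Wang and Slotine~\cite{ws}
combined this idea with contraction theory~\cite{lohmiller}. They showed
that two contracting systems remain asymptotically contracting under
constant delays if their diffusive gains are proportional, symmetric and
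positive semi-definite, assuming a bound on the second derivative of
their functional. They also proved agreement for groups with positive
definite matrix gains on bidirectional links or rings. Time-varying
delays and switching topologies were left for future work.

Later results give further sufficient conditions. Passive agents
synchronize on balanced graphs with constant delays~\cite{chopra}.
Nonlinear networks tolerate all bounded delays if contraction dominates
the norms of the delayed gains~\cite{xie}. Consensus with \emph{scalar}
gains is known to tolerate all bounded delays~\cite{moreau,munz,pc}. For
\emph{matrix} gains, the effect of delays was raised as a research
problem in~\cite{trinh}, and delay margins are available when all links
share one interaction matrix~\cite{repeated}. It is also known, through
examples, that varying a delay can destabilize a system that is stable
for each frozen value~\cite{louisell}.

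This paper gives conditions that are both necessary and sufficient.
Theorem~\ref{th:const} characterizes the networks for which the
conclusion of~\cite{ws} holds. It also removes the auxiliary assumption
and gives an exponential rate. Theorem~\ref{th:vary} gives the exact
worst-case rate under arbitrary time-varying delays, and
Theorem~\ref{th:slow} treats slow variations. Theorem~\ref{th:group}
decides which of the cooperating groups of~\cite{ws} tolerate
time-varying delays. Our stability proofs adapt the functional
of~\cite{ws,chopra} and Razumikhin's argument~\cite{hale}. To our
knowledge, the converse statements, and hence the characterizations, are
new. They are similar in spirit to the exactness results for
time-varying uncertainty in robust control~\cite{shamma,poolla} and for
asynchronous iterations~\cite{chazan}.

Section 2 studies networks of contracting systems, and Section 3 studies
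group cooperation. Section 4 lists what remains open.

\section{Contraction of Networks with Delayed Couplings}

\subsection{Background: Contracting Networks}
Consider $n\ge2$ subsystems with states $x_i\in\mathbb R^m$, $m\ge2$,
\begin{equation}\label{eq:net}
\dot x_i=f_i(x_i,t)+\sum_j K_{ji}\big(x_j(t-T_{ji}(t))-x_i(t)\big).
\end{equation}
As in~\cite{ws}, the subscript $ji$ refers to the link from $j$ to $i$.
The gain $K_{ji}$ is a constant real matrix, nonzero exactly when the
link exists. The graph is strongly connected and has no self-loops. The
delays are continuous, with values in some interval $[0,\bar T]$. We
write $D_i=\sum_jK_{ji}$, and all norms are Euclidean.

Each $f_i$ and its Jacobian are continuous. The subsystem is
\emph{contracting with rate} $c_i>0$ (in the identity metric) if the
symmetric part of $\partial f_i/\partial x_i$ is everywhere at most
$-c_iI$. Integrating the Jacobian along a segment shows that the
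difference $z$ of two solutions of (\ref{eq:net}) satisfies
\begin{equation}\label{eq:diss}
z_i^T\dot z_i\le-c_i|z_i|^2+\sum_j z_i^TK_{ji}\big(z_j(t-T_{ji})-z_i\big).
\end{equation}
The network \emph{contracts at rate} $\lambda\ge0$ if there is a constant
$C$ such that all these differences satisfy
$|z(t)|\le Ce^{-\lambda t}\max_{[-\bar T,0]}|z|$ for $t\ge0$. It is
\emph{exponentially contracting} if this holds for some $\lambda>0$. It
\emph{diverges} if two of its solutions separate exponentially.

\subsection{Worst-Case Subsystems}
The converse results start from the fact that (\ref{eq:diss}) is the only
restriction that contraction places on nonvanishing trajectories.

\begin{lemma}\label{lem:real}
Let $z_1,\dots,z_n$ be nowhere-zero $C^1$ curves satisfying
(\ref{eq:diss}). Then $z$ solves (\ref{eq:net}) for some linear subsystems
$f_i=A_i(t)x_i$ contracting with rates $c_i$.
\end{lemma}
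{\bf Proof}: Let $w_i=\dot z_i-\sum_jK_{ji}(z_j(t-T_{ji})-z_i)$ and
$$
A_i=\big(z_i^Tw_i\,I+w_iz_i^T-z_iw_i^T\big)/|z_i|^2 .
$$
Then $A_iz_i=w_i$. The symmetric part of $A_i$ is
$z_i^Tw_iI/|z_i|^2\le-c_iI$. \eop

The direction of $z_i$ can thus be moved quickly while its length
changes slowly. Call a \emph{pattern} a family of smooth $1$-periodic unit
vectors $\theta_i(s)$ and smooth $1$-periodic lags $\tau_{ji}(s)\ge0$. Its
averages are
$$
a_{ji}=\int_0^1\theta_i(s)^TK_{ji}\,\theta_j(s-\tau_{ji}(s))\,ds,\qquad
b_i=\int_0^1\theta_i^TD_i\theta_i\,ds .
$$

\begin{lemma}\label{lem:avg}
Suppose that a pattern and numbers $r_i>0$, $\lambda\in\mathbb R$, $T_0\ge0$ satisfy
\begin{equation}\label{eq:avg}
e^{\lambda T_0}\sum_ja_{ji}r_j>(b_i+c_i-\lambda)\,r_i\qquad\text{for all }i.
\end{equation}
Take $T_{ji}(t)=T_0+P\tau_{ji}(t/P)$, where $P>0$ is small enough and
$T_0/P$ is an integer. Then, for some linear periodic subsystems
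contracting with rates $c_i$, the network has a solution
$e^{-\lambda t}y(t)$ with $y$ periodic and nowhere zero.
\end{lemma}
{\bf Proof}: Define
$$
\gamma_i(s)=e^{\lambda T_0}\sum_j\frac{r_j}{r_i}\,
\theta_i(s)^TK_{ji}\theta_j(s-\tau_{ji}(s))-\theta_i(s)^TD_i\theta_i(s).
$$
By (\ref{eq:avg}), its mean $\bar\gamma_i$ exceeds $c_i-\lambda$. Let
$\psi_i$ be a periodic primitive of $\gamma_i-\bar\gamma_i$, and set
$z_i(t)=r_i\,e^{-\lambda t+P\psi_i(t/P)}\,\theta_i(t/P)$. After division by
$|z_i|^2$, the left side of (\ref{eq:diss}) is
$-\lambda+\gamma_i(t/P)-\bar\gamma_i$. The right side is
$-c_i+\gamma_i(t/P)+O(P)$, uniformly in $t$. So Lemma~\ref{lem:real}
applies for small $P$, and its matrices $A_i$ are periodic. \eop

Let $W$ be the $n\times n$ matrix with $W_{ii}=-b_i$ and $W_{ij}=a_{ji}$ for
$j\ne i$. Suppose $a_{ji}>0$ on every link. By the Perron--Frobenius
theorem, the rightmost eigenvalue $\rho$ of $W$ is then real and simple,
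with positive left and right eigenvectors. We call the pattern
\emph{unstable} if in addition $\rho>0$. In that case
Lemma~\ref{lem:avg}, with $T_0=0$ and $c_i=-\lambda=\rho/3$, produces a
diverging network of contracting subsystems with delays
$P\tau_{ji}(t/P)$. Two observations will be used.
\begin{itemize}
\item[(O1)] Let all $\theta_i$ equal one curve $\theta$. Suppose that on
every link $a_{ji}>0$ and $a_{ji}\ge\int_0^1\theta^TK_{ji}\theta\,ds$, the
latter strictly on some link. Then the pattern is unstable. Indeed
$W{\bf 1}$ is nonnegative and nonzero, and multiplying by the left
eigenvector gives $\rho>0$.
\item[(O2)] With constant lags, piecewise constant $\theta_i$ may be used.
The unit sphere is connected, so the jumps can be smoothed with an
arbitrarily small change in $W$.
\end{itemize}

\subsection{Constant Delays}
Call the gains \emph{balanced} if they are symmetric positive
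semi-definite and there are numbers $p_i>0$ such that
\begin{equation}\label{eq:bal}
p_i\sum_jK_{ji}=\sum_lp_lK_{il}\qquad\text{for all }i.
\end{equation}
The bidirectional links and rings of~\cite{ws} are balanced with $p_i=1$.
Positive scalar gains are balanced on every strongly connected graph.

Assume balance, and allow $C^1$ delays with $\dot T_{ji}\le d$, where
$0\le d<1$. For $\lambda\ge0$ put $y=e^{\lambda t}z$ and
$\gamma=e^{\lambda\bar T}/\sqrt{1-d}$. Consider the following weighted form
of the functional of~\cite{ws}:
$$
V=\sum_ip_i|y_i|^2+\gamma\sum_{i,j}p_i\int_{t-T_{ji}}^ty_j^TK_{ji}y_j\,ds .
$$
With $\hat y_j=y_j(t-T_{ji})$, the Cauchy--Schwarz inequality gives
$$
2e^{\lambda T_{ji}}y_i^TK_{ji}\hat y_j\le
\gamma\,y_i^TK_{ji}y_i+\gamma(1-d)\,\hat y_j^TK_{ji}\hat y_j .
$$
The last term is absorbed by the derivative of the integral. Using
(\ref{eq:diss}) and then (\ref{eq:bal}),
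$$
\dot V\le2\sum_ip_i\big[(\lambda-c_i)|y_i|^2+(\gamma-1)\,y_i^TD_iy_i\big].
$$
Hence $y$ is bounded, and the network contracts at rate $\lambda$, whenever
\begin{equation}\label{eq:rate}
\lambda+\Big(\frac{e^{\lambda\bar T}}{\sqrt{1-d}}-1\Big)\|D_i\|\le c_i
\qquad\text{for all }i.
\end{equation}
For $d=0$ this always has a solution $\lambda>0$. This proves the
sufficiency half of the next result.

\begin{theorem}\label{th:const}
Network (\ref{eq:net}) is exponentially contracting for all contracting
subsystems and all constant delays if and only if its gains are
balanced. In that case it contracts at every rate $\lambda\ge0$ satisfying
(\ref{eq:rate}) with $d=0$. Otherwise it diverges for some linear
contracting subsystems and arbitrarily small constant delays.
\end{theorem}
{\bf Proof}: For gains that are not balanced, we exhibit an unstable
pattern with constant lags.

\emph{Case 1: some gain is not symmetric positive semi-definite.} Take
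unit vectors $v_1,\dots,v_N$, $N\ge3$, and extend them by $v_{k+N}=-v_k$.
Let every $\theta_i$ equal $v_k$ on the $k$th of $2N$ equal subintervals
of the period. A link with gain $K$ and lag $l/2N$ has average
$$
g_K(l)=\frac1{2N}\sum_{k=1}^{2N}v_k^TKv_{k-l},\qquad g_K(l+N)=-g_K(l).
$$
For the offending gain $K$ we can arrange that $g_K(l)>g_K(0)$ for some
$l$. If $v^TKv<0$ for a unit vector $v$, take $v_1=\dots=v_N=v$ and $l=N$.
If $K$ is not symmetric, choose orthonormal $u,w$ with $w^TKu>u^TKw$, and
take $v_k=u\cos(\pi k/N)+w\sin(\pi k/N)$. Then
$$
2g_K(l)=(u^TKu+w^TKw)\cos\frac{\pi l}N+(w^TKu-u^TKw)\sin\frac{\pi l}N,
$$
so $l=1$ works for large $N$.

On each link, $g_{K_{ji}}(1)$ is an analytic function of
$(v_1,\dots,v_N)$ on a connected product of spheres. It is not
identically zero, since its part that is odd in both $v_1$ and $v_2$ is
$v_2^TK_{ji}v_1/N$. A small perturbation of the $v_k$ therefore makes all
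these numbers nonzero while keeping $g_K(l)>g_K(0)$. Now give each link
the lag that maximizes its average. Then $a_{ji}\ge|g_{K_{ji}}(1)|>0$, and
(O1) applies.

\emph{Case 2: all gains are symmetric positive semi-definite.} Take an
orthonormal basis $e_1,\dots,e_m$. Let every $\theta_i$ equal $e_k$ on the
$k$th of $m$ equal subintervals, and let all lags be $1$. Then
$a_{ji}=\operatorname{tr}K_{ji}/m>0$ on links and $W{\bf 1}=0$, so $\rho=0$.
The positive left eigenvector $p$ of $W$ does not depend on the basis. Put
$$
R_l=\sum_ip_iK_{li}-p_lD_l .
$$
The relation $p^TW=0$ says that every $R_l$ has zero trace. Since
(\ref{eq:bal}) fails, some $R_l$ is nonzero, and so is not a multiple of
$I$. We may thus choose the basis so that $e_2^TR_le_1\ne0$.

In $\theta_l$ alone, replace the value $e_1$ by
$e_1\cos\epsilon+e_2\sin\epsilon$. At $\epsilon=0$ the only entries of $W$ that
move have derivatives
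$$
mW'_{lj}=e_2^TK_{jl}e_1,\qquad mW'_{il}=e_2^TK_{li}e_1,\qquad
mW'_{ll}=-2e_2^TD_le_1 .
$$
Therefore
$\rho'(0)=p^TW'{\bf 1}/p^T{\bf 1}=e_2^TR_le_1/(m\,p^T{\bf 1})\ne0$. A small
$\epsilon$ of the right sign gives an unstable pattern. \eop

{\em Remarks}
\begin{itemize}
\item For two subsystems, balance means that $p_1K_{21}=p_2K_{12}$ is
symmetric positive semi-definite. The diffusive gains of~\cite{ws} are
thus the only possible ones.
\item The rate is attained. Take two subsystems $f_i=-cx_i$ with a
common gain $K$ and a common delay $\bar T$, and let $u$ be a top
eigenvector of $K$. Then $x_1=x_2=e^{-\lambda t}u$ is a solution when
equality holds in (\ref{eq:rate}) with $d=0$.
\end{itemize}

\subsection{Arbitrary Time-Varying Delays}
We now fix the rates $c_i$ and place no restriction on how fast the
delays vary. The gains need not be symmetric or balanced.

\begin{theorem}\label{th:vary}
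Let $\bar T>0$ and $\lambda\ge0$. Network (\ref{eq:net}) contracts at rate
$\lambda$ for all subsystems with rates $c_i$ and all delays in
$[0,\bar T]$ if and only if there are $r_i>0$ such that
\begin{equation}\label{eq:exact}
e^{\lambda\bar T}\sum_jr_j\,|K_{ji}^T\theta|\le
r_i\,\big(c_i-\lambda+\theta^TD_i\theta\big)
\qquad\text{for all $i$ and all }|\theta|=1 .
\end{equation}
If no such $r$ exists for $\lambda=0$, the network diverges for some such
subsystems and some smooth periodic delays.
\end{theorem}
{\bf Proof}: Assume (\ref{eq:exact}) and put $y_i=e^{\lambda t}z_i/r_i$. Let
$\eta>0$, and let $R$ exceed all the initial values of the $|y_i|$. Suppose
there is a first time at which some $|y_i|$ reaches $Re^{\eta t}$. At
that time $\frac d{dt}|y_i|\ge\eta|y_i|>0$, and no earlier value of any
$|y_j|$ exceeds $|y_i|$. With $\theta=y_i/|y_i|$, however, (\ref{eq:diss})
and (\ref{eq:exact}) give $\frac d{dt}|y_i|\le0$. So no such time exists.
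Letting $\eta\to0$ gives $|y_i|\le R$.

Conversely, for $r\ge0$ define
$$
F_i(r)=\max_{|\theta|=1}\Big\{e^{\lambda\bar T}\sum_jr_j|K_{ji}^T\theta|
-r_i(c_i-\lambda+\theta^TD_i\theta)\Big\}.
$$
For a large constant $\beta$ we have $F(r)+\beta r\ge r$. Normalizing this
vector gives a continuous map of the unit simplex into itself. By
Brouwer's theorem, as usual in nonlinear Perron--Frobenius
theory~\cite{lemmens}, there is $r$ in the simplex with $F(r)=\Lambda r$.
If $r_i=0$ and $r_j>0$ on some link $ji$, then $F_i(r)>0=\Lambda r_i$,
which is impossible. Strong connectivity thus gives $r>0$. If
(\ref{eq:exact}) has no solution, it follows that $\Lambda>0$.

Let $\hat\theta_i$ attain the maximum in $F_i(r)$. Choose unit vectors
$\eta_{ji}$ with $\hat\theta_i^TK_{ji}\eta_{ji}=|K_{ji}^T\hat\theta_i|$. For
small $\epsilon$, let $\theta_j$ equal $\hat\theta_j$ outside a fraction
$\epsilon$ of the period, and let it pass through each $\eta_{ji}$ at some
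instant $s_{ji}$. Set $\tau_{ji}(s)=1+s-s_{ji}$ on
$[s_{ji},s_{ji}+1-\epsilon]$, and extend it to a smooth positive periodic
function. On that interval the link delivers the sample $\eta_{ji}$. Hence,
as $\epsilon\to0$,
$$
a_{ji}\to|K_{ji}^T\hat\theta_i|,\qquad b_i\to\hat\theta_i^TD_i\hat\theta_i .
$$
Since $F(r)>0$, inequality (\ref{eq:avg}) holds for small $\epsilon$, for
$T_0$ slightly below $\bar T$, and with $\lambda$ replaced by a slightly
smaller $\lambda'$. For small $P$, Lemma~\ref{lem:avg} gives delays in
$[0,\bar T]$ and a solution of exact order $e^{-\lambda't}$. \eop

{\em Remarks}
\begin{itemize}
\item A positive worst-case rate exists exactly when (\ref{eq:exact}) holds
strictly at $\lambda=0$. This condition does not involve $\bar T$.
\item The sufficiency proof is pointwise in time. It applies to
switching gains and graphs, provided (\ref{eq:exact}) holds at each instant
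with the same $r$.
\end{itemize}

\begin{example}\label{ex:two}\rm
Take two subsystems of rate $c$ with a common symmetric positive
semi-definite gain $K$, whose extreme eigenvalues are $k_-\le k_+$. By
considering the node with the smaller $r_i$, we may take $r_1=r_2$. The
threshold for $c$ is then
\begin{equation}\label{eq:cinf}
c_\infty=\max_{|\theta|=1}\big(|K\theta|-\theta^TK\theta\big)
=\frac{(k_+-k_-)^2}{4(k_++k_-)} .
\end{equation}
To verify this known Kantorovich-type formula, note that
$(K-k_-I)(k_+I-K)\ge0$ gives
$\theta^TK\theta\ge(|K\theta|^2+k_+k_-)/(k_++k_-)$. Equality holds on the
span of two extreme eigenvectors, and the maximum occurs at
$|K\theta|=(k_++k_-)/2$.

The pair is exponentially contracting for all bounded delays if
$c>c_\infty$, and can diverge if $c<c_\infty$. In the same metric and for
the same class of subsystems, the norm test of~\cite[Proposition 1]{xie}
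requires $c>k_+-k_-$, which is at least $4c_\infty$. \eop
\end{example}

\subsection{Slowly Varying Delays}
The delays in the last proof change abruptly, so one might hope that
slow variations are harmless. For the pair of Example~\ref{ex:two}, let
$c^*(d)$ be the infimum of the $c$ for which it is exponentially
contracting for all subsystems of rate $c$ and all bounded $C^1$ delays
with $|\dot T_{ji}|\le d$. Theorems~\ref{th:const} and~\ref{th:vary} give
$c^*(0)=0$ and $c^*(d)\to c_\infty$ as $d\to\infty$.

\begin{theorem}\label{th:slow}
(a) If all gains are positive multiples of $I$, network (\ref{eq:net}) is
exponentially contracting for all contracting subsystems and all
bounded delays. Otherwise, for every $d>0$, it diverges for some
contracting subsystems and smooth delays with $T_{ji}\le d$ and
$|\dot T_{ji}|\le d$.

(b) In Example~\ref{ex:two}, $c^*\equiv0$ if $k_-=k_+$. If $k_-<k_+$, then
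$$
\lim_{d\to0}\,c^*(d)/d=k_+/2 .
$$
\end{theorem}
{\bf Proof}: (a) Positive scalar gains satisfy (\ref{eq:exact}) strictly at
$\lambda=0$ with $r_i=1$. For the converse, Theorem~\ref{th:const} lets us
assume that all gains are symmetric positive semi-definite. Let $K$ be a
non-scalar one. Choose a smooth periodic unit curve $\theta$ that spans
$\mathbb R^m$ and along which $k(s)=\theta^TK\theta$ is not constant. Use it
for every $\theta_i$. Give the link of $K$ the lag $1-\epsilon k'(s)$, and all
other links the lag $1$. All $a_{ji}$ on links are positive for small
$\epsilon>0$, and the average of the link of $K$ is
$$
\int_0^1\theta(s)^TK\,\theta(s+\epsilon k'(s))\,ds
=\int_0^1k\,ds+\frac\epsilon2\int_0^1k'^2\,ds+O(\epsilon^2).
$$
So (O1) applies. The resulting delays are $O(P)$ and their derivatives
are $O(\epsilon)$.

(b) The scalar case follows from (a). In general, (\ref{eq:rate}) gives
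$c^*(d)\le k_+((1-d)^{-1/2}-1)$, so only the lower bound remains.

Fix $k_0\in(k_-,k_+)$, and choose $\sigma_0,\delta>0$ with
$[\sigma_0-\delta,\sigma_0+\delta]\subset(1/k_+,1/k_0)$. Set
$$
\omega=\frac d{2\delta},\qquad\sigma(t)=\sigma_0-\delta\sin2\omega t,\qquad
k=\frac1\sigma,\qquad g(t)=\frac{k_+\sqrt{2d}}\omega\cos\omega t .
$$
With $u_\pm$ unit eigenvectors for $k_\pm$, define
$$
\theta=\sqrt{\frac{k-k_-}{k_+-k_-}}\;u_++\sqrt{\frac{k_+-k}{k_+-k_-}}\;u_-,
\qquad y=e^g\theta .
$$
Then $|\theta|=1$ and $\theta^TK\theta=k$. Take both delays equal to
$T=2\pi/\omega-\sigma(t)$. For small $d$ they are positive, with
$|\dot T|\le d$, and $y(t-T)=y(t+\sigma)$.

As $d\to0$ we have $\dot g=O(d^{1/2})$, $\ddot g=O(d^{3/2})$,
$\ddot\theta=O(d^2)$ and $\dot k=dk^2\cos2\omega t$. Uniformly in $t$,
$$
e^{g(t+\sigma)-g(t)}=1+\sigma\dot g+\tfrac12\sigma^2\dot g^2+O(d^{3/2}),\qquad
\theta^TK\theta(t+\sigma)=k+\tfrac12\sigma\dot k+O(d^2).
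$$
Multiplying these and using $k\sigma=1$ gives
\begin{align*}
\frac{y^TK(y(t-T)-y)-y^T\dot y}{|y|^2}
&=\tfrac12\sigma\dot g^2+\tfrac12\sigma\dot k+O(d^{3/2})\\
&=d\Big[\frac k2+\Big(\frac{k_+^2}k-k\Big)\sin^2\omega t\Big]+O(d^{3/2}).
\end{align*}
The bracket exceeds $k_0/2$ by a fixed positive amount. For small $d$,
therefore, $z_1=z_2=y$ satisfies (\ref{eq:diss}) strictly with
$c=k_0d/2$. By periodicity, so does $e^{\eta t}y$ for a small $\eta>0$.
Lemma~\ref{lem:real} gives $c^*(d)\ge k_0d/2$, and $k_0$ can be taken
arbitrarily close to $k_+$. \eop

The factor $\sqrt{1-d}$ in (\ref{eq:rate}) is familiar from teleoperation
with variable delays~\cite{lozano}. Part (b) shows that the margin it
demands is unnecessary for a scalar gain, but exact to first order for
every other gain, however close to scalar.

\section{Group Cooperation with Time-Varying Delays}
The divergent networks above use subsystems designed for the purpose. In
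group cooperation there are no internal dynamics to choose, so a
different mechanism and a different criterion are involved.

\subsection{Leaderless Group}
Consider the protocol
\begin{equation}\label{eq:group}
\dot x_i=\sum_jK_{ji}\big(x_j(t-T_{ji}(t))-x_i(t)\big)
\end{equation}
with balanced gains that are positive definite on links. This class
contains the connected networks of~\cite[Theorem 3]{ws}. The group
\emph{reaches agreement} if, for every initial condition, all $x_i$
converge to a common vector.

\begin{theorem}\label{th:group}
Protocol (\ref{eq:group}) reaches agreement for all bounded time-varying
delays if and only if its gains commute pairwise. If they do not, then
for every sufficiently small $\epsilon>0$ there are constant delays with
the following property. When $-\epsilon\cos\omega t$, with
$\omega=\epsilon^2$, is added to the delay of one suitable link, some
solution grows exponentially, and one of its differences $x_i-x_j$ is
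unbounded.
\end{theorem}
{\bf Proof}: Commuting symmetric matrices share an orthonormal
eigenbasis. In that basis, (\ref{eq:group}) splits into $m$ scalar
protocols with constant positive gains on a strongly connected graph.
For such a protocol and any bounded delays, all states converge to a
common finite limit~\cite[Theorem 1 and Proposition 1]{pc}. The
instability is proved in the Appendix. \eop

The mechanism is parametric resonance. With long delays, the agreement
subspace carries slow, weakly damped oscillations in different
directions of $\mathbb R^m$. A non-commuting gain couples two of these
directions, and modulating its delay at the sum of their frequencies
feeds energy into both.

\begin{example}\rm
Consider the chain $1\leftrightarrow2\leftrightarrow3$ with
$$
K_{12}=K_{21}=\begin{bmatrix}1&0\\0&2\end{bmatrix},\qquad
K_{23}=K_{32}=\begin{bmatrix}2&1\\1&2\end{bmatrix}.
$$
By~\cite{ws}, it reaches agreement for all constant delays. The two gains
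do not commute, so no positive bound on the amplitude and speed of the
delay variations can guarantee stability independently of the nominal
delays. If $K_{12}=K_{21}=I$ instead, all bounded delays are tolerated. \eop
\end{example}

\subsection{Leader-Followers Group}
Now add terms $K_{0i}(x_0-x_i)$ to (\ref{eq:group}), where $x_0$ is a constant
leader state and $K_{0i}\ge0$. The sufficiency proof of
Theorem~\ref{th:vary} applies with $c_i=0$ and with $D_i+K_{0i}$ in place
of $D_i$. The resulting form of (\ref{eq:exact}), with $\lambda>0$, guarantees
exponential convergence to $x_0$ for all delays in $[0,\bar T]$.

A weak leader, on the other hand, does not remove the instability.
Suppose the followers' gains do not commute, and scale the leader gains
by $\omega^2$. This adds $O(\omega^2)$ to the matrices $\Delta_\xi$ of the
Appendix, which is absorbed by the error terms there. So $x_i-x_0$ again
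grows exponentially for some solution, and the leader-followers theorem
of~\cite{ws} does not extend to all time-varying delays.

\section{Concluding Remarks}
Three algebraic properties of the gains decide robustness to delays.
Networks of contracting systems tolerate all constant delays exactly when
the gains are balanced, and all time-varying delays exactly when they are
positive scalars. Balanced cooperating groups tolerate all time-varying
delays exactly when the gains commute.

These are worst-case statements. The subsystems in Section 2 may be
time-varying, and the nominal delays in Theorem~\ref{th:group} are long.
We have not determined $c^*(d)$ for intermediate $d$, the exact conditions
for time-invariant subsystems, or the criterion for unbalanced groups.

\section*{Appendix: Proof of Theorem~\ref{th:group}}
Assume that the gains do not all commute. For a link $e$ from $j$ to $i$,
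write $\hat K_e=p_iK_{ji}$. In sums over $e$, the indices $i$ and $j$ denote
its head and tail. Put $M=\sum_e\hat K_e>0$ and $\bar p=\sum_ip_i$. For real
numbers $\sigma_e$, put
$$
\Sigma=\sum_e\sigma_e\hat K_e-\bar pI .
$$

\paragraph{Step 1: two resonant modes.}
There are $\sigma_e$ and a link $e_0$, with $K=\hat K_{e_0}$, such that
$M^{-1}\Sigma$ and $M^{-1}K$ do not commute. Otherwise, taking $\sigma=0$
shows that $M$ commutes with every $\hat K_e$. Varying one $\sigma_e$ at a time
then shows that the $\hat K_e$ commute with each other.

Choose a basis with $u_k^TMu_l=\delta_{kl}$ and $\Sigma u_l=\beta_lMu_l$. After
renumbering, non-commutation gives $\beta_1>\beta_2$ and $u_1^TKu_2\ne0$. Let
$g=\beta_1-\beta_2$ and $h_l=(\beta_l-\beta_2)/g$. Choose a rational
$q\in(0,1)$, different from all $h_l$, such that
$$
\frac{q(1-h_l)}{h_l-q}\notin\mathbb Z\qquad\text{whenever }h_l\notin\{0,1\}.
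$$
This is possible because each quotient is strictly monotone in $q$ on
either side of $h_l$, so the excluded set is nowhere dense. Let $N$ be the
denominator of $q$.

Adding a common constant to the $\sigma_e$ adds it to all $\beta_l$. We use
this to arrange $\beta_l=g(h_l-q)$, so that $\Sigma$ is invertible. Put
$\alpha=gq(1-q)$. For $\xi=q+k$ with $k\in\mathbb Z$, the equation
$\xi\beta_l=\alpha$ reads $k(h_l-q)=q(1-h_l)$. It holds only for $\xi=q$,
$h_l=1$ and for $\xi=q-1$, $h_l=0$. Call these two values of $\xi$
\emph{resonant}, and for them set
$\Pi_\xi=\sum_{l:\,\xi\beta_l=\alpha}u_lu_l^T$.

\paragraph{Step 2: the network with constant delays.}
Let $\nu$ range over a compact subset of the half-plane
$\operatorname{Re}\nu>0$. All estimates below are uniform in $\nu$ as
$\epsilon\to0$. For $\xi\in q+\mathbb Z$ define
$$
\omega=\epsilon^2,\quad T_e=\frac{2\pi N}\omega-\sigma_e,\quad
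\mu=\ii\alpha+\epsilon\nu,\quad\lambda=\frac{\omega^2\mu}{2\pi N},\quad
\kappa=\xi\omega,\quad\zeta=\lambda+\ii\kappa .
$$
The $T_e$ are positive for small $\epsilon$. Since $\xi N$ is an integer,
$e^{-\zeta T_e}=e^{-\omega\mu+\zeta\sigma_e}$.

Let $E_i$ embed $\mathbb C^m$ as the $i$th block of $\mathbb C^{nm}$, and let
$E=\sum_iE_i$ and ${\cal P}=\sum_ip_iE_iE_i^T$. Multiply equation $i$ of
(\ref{eq:group}) by $p_i$. With the constant delays $T_e$, the
characteristic matrix at $\zeta$ is
$$
\Delta_\xi=\zeta{\cal P}+\sum_eE_i\hat K_e
\big(E_i-e^{-\omega\mu+\zeta\sigma_e}E_j\big)^T .
$$
Uniformly in $\xi$ we have $\Delta_\xi=\Delta^0(\kappa)+O(\omega)$, where
$$
\Delta^0(\kappa)=\ii\kappa{\cal P}+\sum_eE_i\hat K_e
\big(E_i-e^{\ii\kappa\sigma_e}E_j\big)^T .
$$
Balance gives
$$
\operatorname{Re}z^*\Delta^0(\kappa)z=\frac12\sum_e
\big|\hat K_e^{1/2}(z_i-e^{\ii\kappa\sigma_e}z_j)\big|^2 .
$$
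So $\Delta^0(\kappa)z=0$ forces $z_i=e^{\ii\kappa\sigma_e}z_j$ on every link, and
then $\kappa{\cal P}z=0$. Thus $\Delta^0(\kappa)$ is invertible for
$\kappa\ne0$. Moreover $\Delta^0(\kappa)/\kappa\to\ii{\cal P}$ as
$|\kappa|\to\infty$. For each fixed $\kappa_0>0$ and all small $\epsilon$, it
follows that $\kappa\Delta_\xi^{-1}$ is uniformly bounded on
$|\kappa|\ge\kappa_0$.

The matrix $L=\Delta^0(0)$ has kernel $\operatorname{range}E$, and $E^TL=0$
by balance. Hence $L$ is invertible on $(\operatorname{range}E)^\perp$. Since
$|\xi|$ is bounded below, $\omega=O(\kappa)$. For $|\kappa|\le\kappa_0$, expanding
the exponentials gives
$$
\Delta_\xi=L+O(\kappa),\qquad
E^T\Delta_\xi E=\omega(\mu M-\ii\xi\Sigma)+O(\kappa^2).
$$
Take $\kappa_0$ small and form the Schur complement on
$\operatorname{range}E$. The off-diagonal blocks are $O(\kappa)$, so this
complement is $\kappa S_\xi$ with
$$
S_\xi=\frac\mu\xi M-\ii\Sigma+O(\kappa).
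$$
Whenever $S_\xi$ is invertible, block inversion gives
\begin{equation}\label{eq:schur}
\kappa\Delta_\xi^{-1}=(E+O(\kappa))\,S_\xi^{-1}\,(E+O(\kappa))^T+O(\kappa).
\end{equation}

For nonresonant $\xi$, the matrices $(\alpha/\xi)M-\Sigma$ are invertible, and
they tend to the invertible matrix $-\Sigma$ as $|\xi|\to\infty$. Hence
$S_\xi^{-1}$ is uniformly bounded for these $\xi$ when $\kappa_0$ and
$\epsilon$ are small. For resonant $\xi$ we have $\kappa=O(\epsilon^2)$ and
$$
\xi S_\xi=\ii(\alpha M-\xi\Sigma)+\epsilon\nu M+O(\epsilon^2).
$$
Inverting in the basis $u_l$ gives $\epsilon S_\xi^{-1}\to(\xi/\nu)\Pi_\xi$.

Let $e_0$ run from $j_0$ to $i_0$, and define
$$
H_\xi=\zeta\,e^{-\zeta T_{e_0}}E_{j_0}^T\Delta_\xi^{-1}E_{i_0}K .
$$
Here $\zeta/\kappa=\ii+O(\omega)$. The factor $e^{-\zeta T_{e_0}}$ is bounded, and
tends to $1$ for fixed $\xi$. By (\ref{eq:schur}) and the bound for
$|\kappa|\ge\kappa_0$,
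\begin{equation}\label{eq:H}
\sup_{\xi\text{ nonresonant}}\|H_\xi\|=O(1),\qquad
\epsilon H_\xi\to\frac{\ii\xi}\nu\,\Pi_\xi K\quad\text{for resonant }\xi .
\end{equation}

\paragraph{Step 3: closing the loop.}
Let $X$ be the Hilbert space of series
$w(s)=\sum_{\xi\in q+\mathbb Z}w_\xi e^{\ii\xi s}$ with $w_\xi\in\mathbb C^m$ and
$\|w\|^2=\sum|w_\xi|^2<\infty$. For $w\in X$, the locally $H^1$ function
\begin{equation}\label{eq:x}
x(t)=\sum_\xi e^{\zeta t}\Delta_\xi^{-1}E_{i_0}Kw_\xi
\end{equation}
solves the weighted constant-delay system with the input
$Ke^{\lambda t}w(\omega t)$ added at node $i_0$. It satisfies
$\dot x_{j_0}(t-T_{e_0})=e^{\lambda t}({\cal H}w)(\omega t)$, where
$({\cal H}w)_\xi=H_\xi w_\xi$.

Changing the delay of $e_0$ to $T_{e_0}-\epsilon\cos\omega t$ amounts to
adding the input
$$
K\int_0^{\epsilon\cos\omega t}\dot x_{j_0}(t-T_{e_0}+\tau)\,d\tau .
$$
So (\ref{eq:x}) solves the modulated protocol whenever
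$$
w={\cal RH}w,\qquad\text{where}\quad
({\cal R}v)(s)=\int_0^{\epsilon\cos s}e^{\lambda\tau}v(s+\omega\tau)\,d\tau .
$$
Translations are isometries of $X$, so Minkowski's inequality gives
$\|{\cal R}\|\le2\epsilon e^{|\lambda|\epsilon}$. For each finite series $v$, we
have ${\cal R}v/\epsilon\to{\cal C}v$, where $\cal C$ is multiplication by
$\cos s$.

By (\ref{eq:H}), $\epsilon{\cal H}\to{\cal H}_0/\nu$ in operator norm. Here
${\cal H}_0$ multiplies the two resonant coefficients by $\ii\xi\Pi_\xi K$ and
annihilates the others. Since ${\cal H}_0$ has finite rank and its range
consists of finite series,
\begin{equation}\label{eq:lim}
{\cal RH}=({\cal R}/\epsilon)(\epsilon{\cal H})\ \longrightarrow\
{\cal CH}_0/\nu\qquad\text{in operator norm.}
\end{equation}
The operator $\cal RH$ is holomorphic in $\nu$.

\paragraph{Step 4: a growing solution.}
On the resonant coefficients, ${\cal H}_0{\cal C}$ acts by
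$$
(v_q,\,v_{q-1})\ \mapsto\ \frac\ii2\,
\big(q\,\Pi_qKv_{q-1},\ (q-1)\,\Pi_{q-1}Kv_q\big).
$$
Its square acts on $v_q$ as $\frac14q(1-q)\,\Pi_qK\Pi_{q-1}K$. In the basis
$u_l$ of the range of $\Pi_q$, this is $\frac14q(1-q)BB^T$. The real matrix
$B$ has entries $u_k^TKu_l$ with $h_k=1$ and $h_l=0$, and is nonzero by
Step~1. The map is block off-diagonal, so its spectrum is symmetric about
$0$. It therefore has the eigenvalue
$$
\nu_0=\tfrac12\sqrt{q(1-q)}\,\|B\|>0,
$$
and so does ${\cal CH}_0$. Let $w_0$ be a corresponding eigenvector of
${\cal CH}_0$.

Choose a closed disc centered at $\nu_0$, contained in
$\operatorname{Re}\nu>0$ and containing no other eigenvalue of ${\cal CH}_0$.
Suppose that $I-{\cal RH}$ were invertible on the whole disc along a
sequence $\epsilon\to0$. By (\ref{eq:lim}), the inverses would be uniformly
bounded on the boundary circle. By the maximum principle they would also
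be bounded at $\nu_0$. This contradicts $(I-{\cal RH})w_0\to0$ at $\nu_0$.

Thus, for every small $\epsilon$, the operator $I-{\cal RH}$ fails to be
invertible at some $\nu$ in the disc. By (\ref{eq:lim}) it is the sum of an
invertible operator and a finite-rank one. The Fredholm alternative then
gives $w\ne0$ with $w={\cal RH}w$.

The function (\ref{eq:x}) solves the modulated protocol almost
everywhere, and hence is a $C^1$ solution. It is nonzero because $w$ is.
It equals $e^{\lambda t}$ times a function of period $2\pi N/\omega$, and
$$
\operatorname{Re}\lambda=\frac{\epsilon\,\omega^2\operatorname{Re}\nu}{2\pi N}>0 .
$$

Finally, suppose that all the $x_i$ were equal to one function
$\sum_\xi y_\xi e^{\zeta t}$. At a node $i\ne i_0$ all incoming delays are
constant, so
$$
\zeta\,|y_\xi|^2=\sum_j\big(e^{-\zeta T_{ji}}-1\big)\,y_\xi^*K_{ji}y_\xi .
$$
Since $\operatorname{Re}\zeta>0$, taking real parts forces every $y_\xi$ to
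vanish, a contradiction. Some $x_i-x_j$ is therefore $e^{\lambda t}$ times a
nonzero periodic function. The real or the imaginary part of $x$ is the
required solution. \eop

\begin{thebibliography}{99}
\bibitem{anderson} R.~J. Anderson and M.~W. Spong, Bilateral control of
teleoperators with time delay, \emph{IEEE Trans. Automat. Control} 34, 1989.
\bibitem{chazan} D. Chazan and W. Miranker, Chaotic relaxation,
\emph{Linear Algebra Appl.} 2, 1969.
\bibitem{chopra} N. Chopra and M.~W. Spong, Passivity-based control of
multi-agent systems, in \emph{Advances in Robot Control}, Springer, 2006.
\bibitem{repeated} \emph{Consensus seeking in diffusive multidimensional
networks with a repeated interaction pattern and time-delays},
arXiv:2402.15677, 2024.
\bibitem{hale} J.~K. Hale and S.~M. Verduyn Lunel, \emph{Introduction to
Functional Differential Equations}, Springer, 1993.
\bibitem{lemmens} B. Lemmens and R. Nussbaum, \emph{Nonlinear
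Perron--Frobenius Theory}, Cambridge University Press, 2012.
\bibitem{lohmiller} W. Lohmiller and J.-J.~E. Slotine, On contraction
analysis for non-linear systems, \emph{Automatica} 34, 1998.
\bibitem{louisell} J. Louisell, Delay differential systems with
time-varying delay: new directions for stability theory,
\emph{Kybernetika} 37, 239--251, 2001.
\bibitem{lozano} R. Lozano, N. Chopra and M.~W. Spong, Passivation of force
reflecting bilateral teleoperators with time varying delay,
\emph{Proc. Mechatronics}, 2002.
\bibitem{moreau} L. Moreau, Stability of continuous-time distributed
consensus algorithms, \emph{Proc. IEEE Conf. Decision and Control}, 2004.
\bibitem{munz} U. M\"unz, A. Papachristodoulou and F. Allg\"ower, Consensus
in multi-agent systems with coupling delays and switching topology,
\emph{IEEE Trans. Automat. Control} 56, 2011.
\bibitem{niemeyer} G. Niemeyer and J.-J.~E. Slotine, Stable adaptive
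teleoperation, \emph{IEEE J. Oceanic Eng.} 16, 1991.
\bibitem{poolla} K. Poolla and A. Tikku, Robust performance against
time-varying structured perturbations, \emph{IEEE Trans. Automat.
Control} 40, 1995.
\bibitem{pc} A.~V. Proskurnikov and G. Calafiore, New results on delay
robustness of consensus algorithms, arXiv:2009.02714, 2020.
\bibitem{shamma} J.~S. Shamma, Robust stability with time-varying
structured uncertainty, \emph{IEEE Trans. Automat. Control} 39, 1994.
\bibitem{trinh} M.~H. Trinh and H.-S. Ahn, Theory and applications of
matrix-weighted consensus, arXiv:1703.00129, 2017.
\bibitem{ws} W. Wang and J.-J.~E. Slotine, Contraction analysis of
time-delayed communications using simplified wave variables,
arXiv:nlin/0512070, 2005.
\bibitem{xie} S. Xie, G. Russo and R.~H. Middleton, Scalability in
nonlinear network systems affected by delays and disturbances,
arXiv:2006.07422, 2020.
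\end{thebibliography}
\end{document}
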